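\documentclass[preprint,aps,prd,eqsecnum]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vv}{\vec{v}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}

\begin{document}
\title{Absence of gravitational radiation in fourth and higher order spatial derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding terms quadratic in the spatial curvature to the Einstein action gives a propagator whose only physical pole is a graviton with two polarizations and a nonrelativistic dispersion relation. We show that this graviton does not survive in the nonlinear theory. For the fourth order model of Bemfica and Gomes, in its stable range and with or without detailed balance, a positive definite integral identity implies that every finite energy linear solution tangent to exact solutions is pure gauge. We then allow any number of spatial derivatives and arbitrary cubic and higher vertices compatible with the foliation. If the correction to $\omega^2=k^2$ increases with $k$, an exact solution with dispersive decay in the wave zone carries no gravitational radiation, whatever the nature and strength of its source. For any other stable polynomial dispersion relation the same holds for waves above a threshold speed. Both results follow from an exact conservation law which forces the energy flux of a wave and its momentum density to have the same divergence.
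\end{abstract}

\maketitle

\section{Introduction}

Terms quadratic in the curvature make General Relativity (GR) renormalizable, at the price of a ghost~\cite{Stelle}. Ho\v rava proposed to avoid the ghost by adding only spatial derivatives, defined with respect to a preferred foliation~\cite{Horava}. Bemfica and Gomes~\cite{BG1} tested this idea on the Einstein action supplemented by $\alpha R^2+\beta R^{ij}R_{ij}$, where $R_{ij}$ is the Ricci tensor of the leaves. They found that between conserved sources the propagator has a single pole, at $\omega^2=k^2-\beta k^4$, with positive residue and two polarizations. An additional contact term disappears under the detailed balance condition $8\alpha+3\beta=0$. They later extended the calculation to six derivatives~\cite{BG2}.

Whether this pole describes waves of the full theory is a separate question, because the quadratic action has a gauge invariance that the full action lacks. It is known that the Hamiltonian constraints of such models are not first class~\cite{LiPang,Farkas,GomesShyam} and that their preservation imposes a further equation~\cite{BPS1}, as usual when general covariance is explicitly broken~\cite{Kostelecky,Bailey}. Henneaux, Kleinschmidt and Lucena G\'omez argued that for generic asymptotically flat data this equation forces the lapse to vanish, and proved it for the model with a modified kinetic term and no higher derivatives~\cite{Henneaux}. A statement about generic data does not say what survives, however. In that very model the exceptional data include all of maximally sliced GR, with its gravitational waves~\cite{Bellorin,JP}. On the side of amplitudes, Hertzberg and Sandora derived $\omega=k$ from gauge invariance of soft graviton emission~\cite{Hertzberg}. These works show that some configurations or processes are inconsistent. To our knowledge they leave open whether any localized wave exists.

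We address this question for the actions
\be
\label{action}
S=\frac{1}{\kappa^2}\int dt\,d^3x\,N\sqrt{q}\left(R^{(4)}+U+Z\right).
\ee
Here $N$, $N^i$ and $q_{ij}$ are the lapse, shift and spatial metric of $g_{\mu\nu}$, the extrinsic curvature is $K_{ij}=(\dot q_{ij}-2\nabla_{(i}N_{j)})/2N$, and $a_i=\partial_i\ln N$. The potential $U$ is any scalar quadratic in $R_{ij}$ and its spatial covariant derivatives, with parity odd terms allowed. The term $Z$ is any polynomial scalar whose monomials have at least three factors among $R_{ij}$, $K_{ij}$, $a_i$ and their covariant derivatives, tangent or normal to the leaves. It changes the vertices but not the propagator. The model of~\cite{BG1} is
\be
\label{BG}
U=\alpha R^2+\beta R^{ij}R_{ij}\,,\qquad Z=0\,.
\ee
The class also contains the Kehagias--Sfetsos model~\cite{KS} at its relativistic value of the kinetic coupling. We use the signature $(-+++)$, set $\kappa^2=16\pi G=1$, and write $k=|\vk|$, $\hat k=\vk/k$. All fields are smooth.

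We obtain two results. In the model (\ref{BG}) with $\beta<0$, no nontrivial linear wave of finite energy is the first order part of a family of exact solutions, even for a short time. In the general theory (\ref{action}), under decay assumptions that linear wave packets satisfy and a sign condition on the dispersion relation, exact solutions do not radiate. The second result requires no smallness and no information about the source.

Section~\ref{sec:prop} recalls the propagator, for arbitrary $U$. In Section~\ref{sec:current} we derive the conservation law and evaluate its current on a wave. The two results are proved in Sections~\ref{sec:inst} and~\ref{sec:rad}, and Section~\ref{sec:concl} discusses their scope. The appendix supplies the tool needed to take the long time limit.

\section{The propagator}
\label{sec:prop}

Put $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $\Phi=-h_{00}/2$. Let $\gamma=P^2h$ be the transverse traceless part of $h_{ij}$, where $P^2$ is the three dimensional spin two projector. With $(\curl X)_{ij}=\epsilon_{ikl}\partial_kX_{lj}$, we split $\gamma=\gamma_++\gamma_-$ so that $\curl\gamma_\sigma=\sigma k\gamma_\sigma$ in momentum space. To first order,
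\be
R_{ij}=\tfrac12k^2\gamma_{ij}+\tfrac14(\delta_{ij}+\hat k_i\hat k_j)R\,.
\ee
This is invariant under all four linearized diffeomorphisms, and so is the quadratic action. Rotational invariance gives
\be
\label{Uquad}
\int d^3x\,U=\int\frac{d^3k}{(2\pi)^3}\Big[-\frac14\sum_{\sigma=\pm}f_\sigma(k)|\gamma_\sigma|^2+u(k^2)|R|^2\Big],
\qquad f_\sigma(k)=f(\sigma k)\,,
\ee
where $u$ and $f$ are real polynomials and $f(k)$ is divisible by $k^4$. For (\ref{BG}), $f=-\beta k^4$ and $8u=8\alpha+3\beta$.

The first term of (\ref{Uquad}) changes the tensor frequencies to
\be
\omega_\sigma^2(k)=k^2+f_\sigma(k)\,.
\ee
We call the theory stable if $\omega_\pm^2>0$ for all $k>0$. When a source term $\frac12h_{\mu\nu}T^{\mu\nu}$ is added, the lapse equation sets $R=T^{00}$, so the second term of (\ref{Uquad}) only adds $u|T^{00}|^2$ to the on-shell action. Writing that action as $-\frac18\bar T\mathcal O^{-1}T$, we have for conserved sources
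\be
\label{prop}
\bar T\mathcal O^{-1}T=\frac{2\bar T^{\mu\nu}T_{\mu\nu}-|T^\mu_{\ \mu}|^2}{\omega^2-k^2}
+2\sum_\sigma|T_\sigma|^2\left(\frac1{\omega^2-\omega_\sigma^2}-\frac1{\omega^2-k^2}\right)-8u|T^{00}|^2\,,
\ee
where $T_\sigma$ are the helicity parts of $P^2T$. This is the structure found in~\cite{BG1,BG2}.

Two facts about the source-free equations will be needed. First, since $R=0$, the equations of helicity $0$ and $\pm1$ are those of GR. A plane wave solution $e^{i(\vk\cdot\vx-\omega t)}$ with $k\neq0$ is therefore $\gamma$ plus a pure gauge, and it has
\be
\label{plane}
R_{ij}=\tfrac12k^2\gamma_{ij}\,,\qquad K_{ij}=-\tfrac{i}{2}\omega\gamma_{ij}+k_ik_j\zeta\,,\qquad(\omega^2-\omega_\sigma^2)\gamma_\sigma=0\,.
\ee
The arbitrary amplitude $\zeta$ describes a displacement of the leaves. For $k=0$ and $\omega\ne0$ all equations are those of GR, and the wave is pure gauge. Second, $\Pi=\Delta^2P^2$ is a differential operator. Applying it to the spatial field equations gives
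\be
\label{wave}
\mathcal A\,\Pi h=0\,,\qquad \mathcal A=\partial_t^2+\curl^2+f(\curl)\,.
\ee
The symbol of $\mathcal A$ is a Hermitian matrix.

\section{The foliation current}
\label{sec:current}

Let $n^\mu$ be the unit normal to the leaves, let $\epsilon(t,\vx)$ have compact support, and put $\xi=N\epsilon$. The diffeomorphism generated by $\xi n^\mu$, acting on the metric with the leaves held fixed, gives $\delta q_{ij}=2\xi K_{ij}$ and $\delta N=(\partial_t-N^i\partial_i)\xi$. The Einstein term is invariant. Denote by $\ell(X)$ the variation of $\sqrt q\,U$ under $\delta q_{ij}=X_{ij}$. Since $(\partial_t-\mathcal L_{\vec N})(\sqrt q\,U)=\ell(2NK)$, we find
\be
\label{varU}
\delta\int d^4x\,N\sqrt q\,U=\int d^4x\left[N\ell(2\xi K)-\xi\,\ell(2NK)\right]=\int d^4x\,N^2\sqrt q\,J_U^i\,\partial_i\epsilon\,.
\ee
The terms with undifferentiated $\epsilon$ cancel in the middle expression, and integration by parts defines $J^i_U$. Each term of $J_U^i$ contains $K_{ij}$ and at least one spatial curvature, possibly differentiated.

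For $Z$ we use the equivalent operation of moving the leaves at fixed metric. The normal then changes by $\delta n_\mu=Nq_\mu{}^\nu\partial_\nu\epsilon$, which involves only $\partial_i\epsilon$. The variation thus has the form (\ref{varU}) again, with a local current $J_Z^i$. At lowest order $\delta K_{ij}=\partial_j\partial_i\epsilon$, $\delta a_i=\partial_t\partial_i\epsilon$ and $\delta R_{ij}=0$, so $\partial_i\epsilon$ always appears differentiated. Hence $J_Z^i$ starts at second order, and its quadratic part is a total derivative.

The action is stationary on a solution. Every vacuum solution therefore obeys
\be
\label{cons}
\partial_i\big(N^2\sqrt q\,J^i\big)=0\,,\qquad J^i=J^i_U+J^i_Z\,.
\ee
This is the known equation for the foliation~\cite{BPS1,Henneaux,JP}. What matters here is that it has no linear part.

We now evaluate the quadratic part of $J^i$ on the plane waves (\ref{plane}), replacing each product $XY$ by $\mathrm{Re}(X\bar Y)$. Total derivatives give zero, so $Z$ drops out. The remainder is a vector bilinear in $R_{ij}$ and $K_{ij}$. Under rotations about $\vk$, the products $\bar\gamma_\sigma\zeta$ and $\bar\gamma_+\gamma_-$ have helicity of magnitude $2$ and $4$, and cannot contribute to a vector. Only multiples of $|\gamma_\sigma|^2\hat k$ are left. To find their coefficients, note that (\ref{varU}) gives at second order, without use of the field equations,
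\be
\partial_iJ^i_U=\partial_tU-2K_{ij}E^{ij}\,,\qquad E^{ij}=\frac{\delta}{\delta h_{ij}}\int d^3x\,U\,.
\ee
On transverse traceless fields $E=-\frac12f(\curl)\gamma$. Take the cross term between two such fields with the same frequency and polarization and with parallel wave vectors of lengths $k_1$ and $k_2$. The term $\partial_tU$ vanishes, and
\be
i(k_1-k_2)\,\hat k\cdot\vec J_{12}=\tfrac i4\,\omega\left[f_\sigma(k_1)-f_\sigma(k_2)\right]\gamma_1\cdot\bar\gamma_2\,.
\ee
Letting $k_2\to k_1$ gives the mean current
\be
\label{mean}
\langle\vec J\,\rangle=\frac14\sum_\sigma\omega f'_\sigma(k)\,|\gamma_\sigma|^2\,\hat k\,.
\ee
A wave has energy density $\frac12\omega^2|\gamma_\sigma|^2$, momentum density $\frac12\omega\vk|\gamma_\sigma|^2$ and group velocity
\be
\vv_\sigma=\frac{2k+f'_\sigma}{2\omega}\,\hat k\,,\qquad|\vv_\sigma|=|\omega'_\sigma|\,.
\ee
Thus (\ref{mean}) is its energy flux minus its momentum density. The same difference is behind the soft graviton argument of~\cite{Hertzberg}.

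For the model (\ref{BG}) we need the current itself. With $Y^{ij}=2\alpha Rq^{ij}+2\beta R^{ij}$, the formula for $\delta R_{ij}$ gives $\ell(X)=\frac12\sqrt q\,M^{ab,kl}\nabla_a\nabla_bX_{kl}$, up to terms in which $X$ is undifferentiated, where
\be
M^{ab,kl}=q^{ak}Y^{bl}+q^{bk}Y^{al}-q^{ab}Y^{kl}-Y^{ab}q^{kl}\,.
\ee
One integration by parts in (\ref{varU}), with $N\nabla_a\xi-\xi\nabla_aN=N^2\nabla_a\epsilon$, yields $J^a=M^{ab,kl}\nabla_bK_{kl}-K_{kl}\nabla_bM^{ab,kl}$. We simplify this with the momentum constraint $\nabla^jK_{ij}=\nabla_iK$ and the Bianchi identity. In terms of $L_{ij}=R_{ij}-\frac14Rq_{ij}$,
\begin{align}
\label{Jexact}
J^a={}&2\beta\left[L^{kl}\big(\nabla_kK^a_{\ l}-\nabla^aK_{kl}\big)-K^{kl}\big(\nabla_kL^a_{\ l}-\nabla^aL_{kl}\big)\right]\nonumber\\
&-\tfrac12(8\alpha+3\beta)\big(K^{ab}-Kq^{ab}\big)\nabla_bR\,.
\end{align}
Detailed balance removes the second line, as it removes the contact term of (\ref{prop}). It has no effect on the first line.

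\section{Linearization instability of the fourth order model}
\label{sec:inst}

Consider the model (\ref{BG}) with $b=-\beta>0$, on $I\times\mathbb R^3$ for an open time interval $I$. We say that $h$ is tangent to exact solutions if there are vacuum solutions $g_j$ and numbers $\varepsilon_j\to0$ such that $(g_j-\eta)/\varepsilon_j\to h$, with all derivatives, on compact sets. No falloff is required of the $g_j$. Such an $h$ solves the linear equations. Dividing (\ref{cons}) by $\varepsilon_j^2$ shows that it also makes the quadratic part of $J^i$ divergence free.

In this section $\mK$ and $\mR$ denote the matrices of the linearized $K_{ij}$ and $R_{ij}$, and
\be
\mB=\curl\mK\,,\qquad\mC=\curl\mR\,,\qquad(X\times Y)_i=\epsilon_{ijk}X_{jl}Y_{kl}\,.
\ee
The linear constraints are $R=0$ and $\partial_jK_{ij}=\partial_iK$. They make $\mR$, $\mB$, $\mC$ and their repeated curls symmetric, traceless and divergence free. The evolution equations are
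\be
\label{evol}
\dot\mK=\partial\partial\Phi-\mR-b\curl\mC\,,\quad
\dot\mR=\curl\mB\,,\quad
\dot\mB=-\mC-b\curl^2\mC\,,\quad
\dot\mC=\curl^2\mB\,,
\ee
and the quadratic part of (\ref{Jexact}) is
\be
\vec J=2b\,(\mR\times\mB-\mK\times\mC)\,.
\ee
We have not fixed the displacement of the leaves. It enters $\mK$ and $\Phi$, and one might hope to choose it so that $\partial_iJ^i=0$. A virial argument rules this out.

Differentiating $\vec J$ with (\ref{evol}), the terms $\mR\times\mC$ cancel and
\be
\label{Jdot}
\frac{\partial_t\vec J}{2b}=\big(\curl\mB\times\mB-\mK\times\curl^2\mB\big)+b\big(\curl\mC\times\mC-\mR\times\curl^2\mC\big)-\partial\partial\Phi\times\mC\,.
\ee
Define $\tau_{ij}(X,Y)=\delta_{ij}X_{kl}Y_{kl}-X_{il}Y_{jl}-X_{jl}Y_{il}$, whose trace is $X\cdot Y=X_{kl}Y_{kl}$. The usual vector identity, summed over the spectator index, reads
\be
(X\times\curl Y+Y\times\curl X)_i=\partial_j\tau_{ij}(X,Y)+X_{il}\partial_jY_{jl}+Y_{il}\partial_jX_{jl}\,.
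\ee
We apply it to the pairs $(\mB,\mB)$, $(\mK,\curl\mB)$, $(\mC,\mC)$ and $(\mR,\curl\mC)$, and use the constraints. Then (\ref{Jdot}) becomes $\partial_tJ_i=-2b\,\partial_j\Sigma_{ij}$, where
\begin{align}
\Sigma_{ij}={}&\tau_{ij}(\mB,\mB)+\tau_{ij}(\mK,\curl\mB)+K(\curl\mB)_{ij}\nonumber\\
&+b\left[\tau_{ij}(\mC,\mC)+\tau_{ij}(\mR,\curl\mC)\right]+\epsilon_{ikl}\,\partial_k\Phi\,\mC_{lj}\,.
\end{align}
The term containing $K$ and the term containing $\Phi$ are traceless.

Suppose that on some slice $h$ has finite energy, in the sense that its first derivatives belong to the Sobolev space $H^3(\mathbb R^3)$. Then $\Sigma_{ij}$ is integrable. Since curl is symmetric,
\be
\int d^3x\,\Sigma_{ii}=\int d^3x\left[|\mB|^2+\mK\cdot\curl\mB+b|\mC|^2+b\,\mR\cdot\curl\mC\right]=2\int d^3x\left(|\mB|^2+b|\mC|^2\right).
\ee
On the other hand, $\partial_iJ^i=0$ gives $\partial_i\partial_j\Sigma_{ij}=0$. The Fourier transform $\tilde\Sigma_{ij}$ is continuous and obeys $\hat k_i\hat k_j\tilde\Sigma_{ij}(\vk)=0$. Letting $\vk\to0$ along each axis, we get $\tilde\Sigma_{ii}(0)=0$, that is,
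\be
\label{virial}
\int d^3x\left(|\mB|^2+b|\mC|^2\right)=0\,.
\ee
Hence $\mB=\mC=0$. It follows that $\Delta\mR=-\curl\mC=0$, and so $\mR=0$ because it is square integrable. The components of the linearized spacetime Riemann tensor are given by $\mR$, $\mB$ and $\partial\partial\Phi-\dot\mK=\mR+b\curl\mC$. All of them vanish, and we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{In the model (\ref{BG}) with $\beta<0$ and any $\alpha$, let $h$ be tangent to exact solutions. Then its linearized Riemann tensor vanishes on every slice on which it has finite energy. If it has finite energy for all $t\in I$, it is pure gauge.}
\medskip

Localization is essential. A single monochromatic plane wave with $\zeta=0$ has constant $\vec J$ and passes the test, but no nontrivial wave packet does. Note also that (\ref{virial}) does not contain the size of $b$ as an overall factor, so the conclusion holds however close the action is to that of GR. Unlike the classical linearization instability of GR~\cite{Moncrief}, it does not require compact slices.

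\section{Radiation in the full theory}
\label{sec:rad}

We turn to exact solutions of any stable theory (\ref{action}). Call a speed $c>0$ admissible if, for both helicities,
\be
\label{adm}
f'_\sigma(k)\,\omega'_\sigma(k)>0\quad\text{whenever}\quad|\omega'_\sigma(k)|>c\,.
\ee
The relation $2\omega_\sigma\omega'_\sigma=2k+f'_\sigma$ gives three cases.
\begin{enumerate}
\item[(i)] If $f'_\pm>0$ for $k>0$, every $c>0$ is admissible. This includes (\ref{BG}) with $\beta<0$, and every nonzero even $f$ with nonnegative coefficients.
\item[(ii)] If $f\ge0$, every $c\ge1$ is admissible, since $f'_\sigma\omega'_\sigma\ge2|\omega'_\sigma|(\omega_\sigma|\omega'_\sigma|-k)$ and $\omega_\sigma\ge k$. This includes the Kehagias--Sfetsos model, where $f$ is a perfect square.
\item[(iii)] For any stable $f\not\equiv0$, every sufficiently large $c$ is admissible. Indeed $f'_\sigma>0$ at large $k$, and $\omega'_\sigma$ is bounded on bounded ranges of $k$.
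\end{enumerate}

Let $g$ solve the vacuum equations in the region
\be
\mathcal D=\{t\ge0,\ |\vx|\ge r_0+ct\}\,.
\ee
Nothing is assumed outside $\mathcal D$, where there may be matter, black holes or singularities. In $\mathcal D$ we assume that, for every spacetime derivative $\partial^m$ of order $m\ge1$,
\begin{gather}
\sup_{t\ge0}\int_{|\vx|\ge r_0+ct}d^3x\,|\partial^mg|^2<\infty\,,\label{H1}\\
g-\eta\to0\quad\text{and}\quad|\vx|\,|\partial^mg|\to0\quad\text{as }|\vx|\to\infty\,,\ \text{uniformly in }\mathcal D\,.\label{H2}
\end{gather}
We measure the radiation with speeds between $c_1$ and $c_2$ by
\be
\mathcal I(T)=\frac1T\int_T^{2T}dt\int_{c_1t<|\vx|<c_2t}d^3x\sum_{\mu\nu\alpha\beta}\big|R^{(4)}_{\mu\nu\alpha\beta}\big|^2\,,\qquad c<c_1<c_2<\infty\,.
\ee

These assumptions leave room for radiation. A Newtonian tail satisfies them. So does a linear wave packet whose smooth amplitude has compact support in the set where $k\,\omega'_\sigma\omega''_\sigma\ne0$, which for (\ref{BG}) is the set of all $k>0$. By stationary phase such a packet decays as $(t+|\vx|)^{-3/2}$, and its $\mathcal I(T)$ has a positive limit if it contains speeds between $c_1$ and $c_2$. We do not assume that $g$ approaches a free wave, so long range corrections to the phase are allowed.

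Introduce the rescaled coordinates $(s,\vy)=(t,\vx)/T$ on $\Omega=\{s>0,\ |\vy|>cs\}$, and write $p_\mu=(-\omega,\vk)$. The appendix shows that any sequence $T\to\infty$ has a subsequence along which the field near each point of $\Omega$ becomes an incoherent superposition of the plane waves (\ref{plane}). Their intensities $|\gamma_\sigma|^2$ define positive measures $\mu_\sigma$ in $(s,\vy,p)$, carried by $k\ne0$, $\omega^2=\omega_\sigma^2$. These measures have four properties, in which $\varphi(s,\vy)$ is any smooth function with compact support in $\{s\ge0,\ |\vy|>cs\}$.

First, $k^2\mu_\sigma$ has finite mass and finite moments in $p$ on every bounded range of $s$. Second, $\mathcal I(T)\to0$ along the subsequence if $\mu_+=\mu_-=0$. Third, the waves move freely and are absent at $s=0$:
\be
\label{transport}
\int w(p)\,\big(\partial_s\varphi+\vv_\sigma\cdot\nabla\varphi\big)\,d\mu_\sigma=0
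\ee
for each $\sigma$ and each $w$ such that $w(1+|\vv_\sigma|)$ is integrable. Fourth, the limit of the exact law (\ref{cons}) is obtained from the mean current (\ref{mean}):
\be
\label{flux}
\sum_\sigma\int\tfrac14\,\omega f'_\sigma\,\hat k\cdot\nabla\varphi\,d\mu_\sigma=0\,.
\ee

We use both identities with
\be
\varphi=\psi(s)\,\chi(|\vy|-cs)\,.
\ee
Here $\psi\ge0$ is nonincreasing and vanishes for large $s$, while $\chi\ge0$ is nondecreasing, vanishes near $(-\infty,0]$ and is constant for large argument. This $\varphi$ is allowed because, by the first property, a cutoff at $|\vy|\sim L$ produces an error $O(1/L)$.

For waves with $|\vv_\sigma|\le c$,
\be
\partial_s\varphi+\vv_\sigma\cdot\nabla\varphi=\psi'\chi+\psi\chi'\,(\vv_\sigma\cdot\hat y-c)\le\psi'\chi\le0\,.
\ee
Any point of $\Omega$ has $\psi'\chi<0$ for some choice of $\psi$ and $\chi$. Taking $w\ge0$ supported on these waves in (\ref{transport}), we see that $\mu_\sigma$ gives them no mass.

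For the remaining waves we write
\be
\tfrac14\,\omega f'_\sigma\,\hat k=\theta_\sigma\vv_\sigma\,,\qquad\theta_\sigma=\frac{\omega_\sigma f'_\sigma}{4\omega'_\sigma}\,.
\ee
The weight $\theta_\sigma$ is integrable, since $|\theta_\sigma|\le\omega_\sigma|f'_\sigma|/4c$ and $\omega_\sigma f'_\sigma=O(k^4)$ at small $k$. Put $w=\theta_\sigma$ in (\ref{transport}), sum over $\sigma$ and subtract (\ref{flux}). The result is
\be
\label{sumrule}
\sum_\sigma\int\theta_\sigma\,\partial_s\varphi\,d\mu_\sigma=0\,.
\ee
If $c$ is admissible, then $\theta_\sigma>0$. Moreover $\partial_s\varphi=\psi'\chi-c\psi\chi'\le\psi'\chi\le0$, so $\mu_+=\mu_-=0$. Since the original sequence was arbitrary, we conclude as follows.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the theory (\ref{action}) be stable, with any $Z$, and let $c$ be admissible. Every vacuum solution in $\mathcal D$ that satisfies (\ref{H1}) and (\ref{H2}) has}
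\be
\lim_{T\to\infty}\mathcal I(T)=0\qquad\text{\emph{for all} }c<c_1<c_2<\infty\,.
\ee

The mechanism is simple. Free propagation carries the positive density $\theta_\sigma|\gamma_\sigma|^2$ along with the waves. Its flux is $\langle\vec J\,\rangle$, which the foliation equation forces to be divergence free. The density therefore cannot change, and it cannot reach a region where it was initially absent.

In the model (\ref{BG}) the group speed is $(1+2bk^2)/\sqrt{1+bk^2}>1$. The choice $c=1$ already covers all gravitons, and vacuum is then needed only outside a light cone. In the linear theory, the wave left by a conserved source has an amplitude proportional to $T_\sigma$ on the mass shell. The limit of $\mathcal I(T)$ is then a positively weighted integral of the residue $2|T_\sigma|^2$ in (\ref{prop}). Thus the positivity that gives tree level unitarity is also what puts the linear prediction in conflict with the nonlinear equations.

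The proof has two variants. The first concerns a linear solution that satisfies (\ref{H1}) and is tangent to exact solutions in $\mathcal D$. The error terms of the appendix are then absent, so (\ref{H2}) is not needed and the conclusion holds for the linearized curvature. This carries the instability of Section~\ref{sec:inst} over to general $U$ and $Z$, for linear solutions bounded at all times.

The second variant removes the decay rate. The factor $|\vx|$ in (\ref{H2}) is used only to derive (\ref{transport}). Without it, (\ref{flux}) still holds, and in case (i) it reads $\sum_\sigma\int\psi\chi'\,\theta_\sigma\,\vv_\sigma\cdot\hat y\,d\mu_\sigma=0$ with $\theta_\sigma>0$. If the radiation is purely outgoing, meaning that $\vv_\sigma\cdot\vy>0$ almost everywhere, it again vanishes. Slower decay therefore does not allow a source to radiate outward.

\section{Summary and conclusions}
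\label{sec:concl}

We have examined whether the graviton found in the propagator of fourth order spatial derivative gravity exists beyond the linear approximation. For $\beta<0$ and every $\alpha$, each nontrivial linear wave of finite energy is obstructed at second order, for any choice of the leaves. Exact solutions with dispersive decay emit no gravitational radiation. The latter result holds for any number of spatial derivatives when the correction to $\omega^2$ increases with $k$, and no cubic or higher vertex compatible with the foliation can change it. In particular, the detailed balance condition does not help.

The results have limits. Theorem~2 assumes the bounds (\ref{H1}) and (\ref{H2}) in coordinates adapted to the preferred foliation, and does not exclude solutions that violate them. If $f'_\sigma\omega'_\sigma$ changes sign, waves slower than the admissible speeds are subject only to the sum rule (\ref{sumrule}), and we have not excluded a cancellation between bands of opposite sign. For the Kehagias--Sfetsos model with its parity odd term, this leaves open a bounded band of waves no faster than light.

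The proofs also indicate what must be changed in the action. They rely on the absence of a linear term in $J^i$. Adding $(1-\lambda)K^2$ to the Lagrangian contributes $2(\lambda-1)\nabla^iK$ to the current, and the term $a_ia^i$ of the extended theory~\cite{BPS2} also contributes at linear order. Our theorems do not apply to those theories in general. They do apply, for any $\lambda$, to maximally sliced solutions, on which the added $K^2$ term drops out of the field equations. So the branch $K=0$, which in the two derivative model reproduces GR~\cite{Bellorin}, loses its radiation once the higher spatial derivatives are included.

\appendix

\section{Semiclassical measures}

We derive here the four properties used in Section~\ref{sec:rad}. The method is the standard one of semiclassical measures~\cite{LionsPaul,GMMP,Zworski}. Related measures were used for high frequency limits of the Einstein equations in~\cite{HuneauLuk}.

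Let $F$ be the column of all first derivatives of $g$, and let $D=-i\partial$. By (\ref{H1}), the functions $T^{3/2}F(Ts,T\vy)$ are bounded in $L^2_{\rm loc}(\Omega)$. The existence theorem for semiclassical measures, with small parameter $1/T$, gives a subsequence and a positive semidefinite Hermitian matrix $m$ of Radon measures on $\Omega\times\mathbb R^4$ such that
\be
\label{measure}
\lim\frac1T\int d^4x\,\varphi(x/T)\,[A_1(D)F]\,[A_2(D)F]^\dagger=\int\varphi\,A_1(p)\,dm\,A_2(p)^\dagger
\ee
for $\varphi\in C_c^\infty(\Omega)$. The theorem is usually stated for compactly supported symbols. Because all derivatives of $F$ obey (\ref{H1}), it extends to symbols $A_1,A_2$ that are finite sums of polynomials times exponentials $e^{ip\cdot z}$. The same bound shows that the mass and the moments of $m$ in a strip $s_1<s<s_2$ are $O(s_2-s_1)$. In particular (\ref{measure}) also holds when $\varphi$ does not vanish at $s=0$.

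Put $\nu=\operatorname{tr}m$ and write $dm=\sum_rF_rF_r^\dagger\,d\nu$, where the $F_r$ are the columns of the square root of $dm/d\nu$. If the local mean square of $A(D)F$ tends to zero, (\ref{measure}) gives $A(p)F_r=0$ almost everywhere. This applies to the equations expressing that $F$ is a gradient. It also applies to the linearized field equations, whose nonlinear corrections have vanishing mean square because $g-\eta$ and its derivatives tend uniformly to zero. So for $p\neq0$ we have $F_r=ip\otimes h_r$, where $h_re^{ip\cdot x}$ solves the linear equations. On $k\ne0$ we define
\be
d\mu_\sigma=\sum_r|\gamma_{r\sigma}|^2\,d\nu\,.
\ee

The first property follows from $k^2\mu_\sigma\le\text{const}\cdot\nu$. For the second, note that the linearized Riemann tensor has zero amplitude at $p=0$, since it contains a derivative of $F$. It also has zero amplitude on a pure gauge wave. By Section~\ref{sec:prop}, its amplitude then vanishes almost everywhere if $\mu_\pm=0$. Its nonlinear corrections have vanishing mean square, so $\mathcal I(T)\to0$.

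For the fourth property, multiply (\ref{cons}) by $\varphi(x/T)$ and integrate by parts in space:
\be
\frac1T\int d^4x\,(\partial_i\varphi)(x/T)\,N^2\sqrt q\,J^i=0\,.
\ee
Terms of third or higher order in $g-\eta$ contain two square integrable factors and one that tends uniformly to zero, so they drop out. By (\ref{measure}), the quadratic terms converge to their plane wave values. These vanish at $k=0$, where $R_{ij}$ has zero amplitude, and are given by (\ref{mean}) elsewhere. This proves (\ref{flux}).

It remains to prove (\ref{transport}). Call an expression small if it is a sum of products of at least two differentiated metrics, with coefficients smooth in $g$. By (\ref{H1}) and (\ref{H2}), its $L^2$ norm on each time slice of the support of $\varphi(x/T)$ is $o(1/T)$, uniformly in time. For a constant coefficient operator $A$, let $A_g$ be the same operator written in the orthonormal frame
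\be
e_0=N^{-1}(\partial_t-N^i\partial_i)\,,\qquad e_i=(q^{-1/2})_i{}^j\,\partial_j\,,
\ee
with all coefficients placed to the left of the derivatives. Then $A_gA'_g$ differs from $(AA')_g$ by terms that contain a derivative of $g$.

For a constant metric, this frame defines linear coordinates that preserve the foliation and bring the metric to $\eta$. Therefore, if $\mathcal E$ is the linearized field operator about $\eta$, the exact field equations say that $\mathcal E_gg$ is small. Applying $\Pi_g$ to their spatial part, as in (\ref{wave}), we find that $\mathcal A_g\Psi$ is small, where $\Psi=\Pi_gg$. The same holds for $\curl_g\Psi$. It also holds, with the same $o(1/T)$ bound, for fixed translates of these fields, because $g(x+z)-g(x)=o(1/T)$. Consequently
\be
V(x)=\sum_jc_j\,\big[(1+\rho\curl_g)\Psi\big](x+z_j)\,,\qquad z_j^0\ge0\,,
\ee
satisfies $\mathcal A_gV=o(1/T)$ in $L^2$, for any real $\rho$ and any finite set of complex $c_j$.

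The operator $\mathcal A_g$ is a sum of monomials $D^n$, with $n$ a multi-index, multiplied by Hermitian matrices $H_n(g)$. For constant Hermitian $H$, moving the derivatives one at a time gives
\be
V^\dagger HD^nV-(D^nV)^\dagger HV=D_\mu j^\mu\,,
\ee
where the quadratic form $j^\mu$ equals $V^\dagger HV\,\partial p^n/\partial p_\mu$ on a plane wave. Summing over $n$, and using $\partial H_n(g)=o(1/T)$, we obtain a current whose divergence has $L^1$ norm $o(1/T)$ on each slice. Multiplication by $\varphi(x/T)$ and integration over $t\ge0$ give
\be
\frac1T\int d^4x\,(\partial_\mu\varphi)(x/T)\,j^\mu+\int_{t=0}d^3x\,\varphi(0,\vx/T)\,j^0=o(1)\,.
\ee
The boundary term tends to zero. Indeed, it is supported where $|\vx|$ is at least a fixed multiple of $T$, so it is bounded by the tail of integrals that converge by (\ref{H1}).

In the first term we use (\ref{measure}). The plane wave amplitude of $V$ is $Q(p)\,k^4\sum_\sigma(1+\rho\sigma k)\gamma_\sigma$, where $Q=\sum_jc_je^{ip\cdot z_j}$. Between equal helicities, $\partial\mathcal A/\partial p_\mu$ is the derivative of the eigenvalue $\omega_\sigma^2-\omega^2$, namely $2\omega(1,\vv_\sigma)$. Between opposite helicities it vanishes by rotational invariance. Hence
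\be
\sum_\sigma\int|Q(p)|^2\,\omega k^8(1+\rho\sigma k)^2\,\big(\partial_s\varphi+\vv_\sigma\cdot\nabla\varphi\big)\,d\mu_\sigma=0\,.
\ee
The functions $|Q|^2$ span all exponentials $e^{ip\cdot z}$. By uniqueness of the Fourier transform, the finite measure in $p$ that multiplies $|Q|^2$ is zero. Its coefficients of $\rho^0$ and $\rho^1$ separate the two helicities. Since $\omega k\ne0$ almost everywhere, (\ref{transport}) follows for bounded $w$ with compact support in $k\neq0$, and then for general $w$ by dominated convergence.

\end{document}
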